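\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{sl}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{ }{{\mdseries(#2)} #1}
\newtheoremstyle{up}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{ }{{\mdseries(#2)} #1}
\newtheoremstyle{par}{6pt}{6pt}{\upshape}{}{\upshape}{}{ }{(#2)}
\theoremstyle{sl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{up}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{par}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\renewcommand{\k}{\mathsf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Po}{\operatorname{P}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\Hi}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
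\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}_{\k}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\stars}{\begin{equation*}*\,*\,*\end{equation*}}

\begin{document}

\title{Bass series of Koszul rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Koszul algebra over a field $\k$. The Poincar\'e series of $\k$ is then a rational function, determined by the Hilbert series of $R$. We prove that the Bass series of $R$ can nevertheless be transcendental, even if $R$ has radical cube zero and is defined by a Gr\"obner basis of quadrics. In fact, the Hilbert series of any non-commutative quadratic algebra can be read off from the Bass series of such a ring. It follows that, up to rational relation, the Poincar\'e series and the Bass series of a local ring can be prescribed independently.
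\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $R$ be a commutative noetherian local ring with maximal ideal $\m$ and residue field $\k$. The minimal free resolution of $\k$ and the minimal injective resolution of $R$ give rise to two formal power series,
\[
\Po^R_\k(t)=\sum_{i\ge0}\rank\Ext^i_R(\k,\k)\,t^i
\quad\text{and}\quad
\I_R(t)=\sum_{i\ge0}\rank\Ext^i_R(\k,R)\,t^i,
\]
called the \emph{Poincar\'e series} and the \emph{Bass series}. The first is a polynomial exactly when $R$ is regular, and the second exactly when $R$ is Gorenstein.

Anick \cite{An82} found a ring with $\m^3=0$ whose Poincar\'e series is transcendental, and B{\o}gvad \cite{Bo} found a Gorenstein one. Thus a rational Bass series does not force a rational Poincar\'e series. Lescot's formula for fiber products \cite{Le81} turns such examples into rings with transcendental Bass series, but the Poincar\'e series of those rings are transcendental as well.

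On the other hand, the Bass series is rational for the main families of rings whose Poincar\'e series are known to be rational. This is so for Golod rings by Avramov and Lescot \cite{AL}, for monomial rings by Lescot \cite{Le88}, and for rings of embedding codepth at most $3$ by Avramov \cite{Av}. Koszul algebras are missing from this list. Their Poincar\'e series are rational for a simple reason: one has $\Po^R_\k(t)=1/\Hi_R(-t)$, where $\Hi_R(t)$ is the Hilbert series. Roos \cite{Ro} showed that a module over a Koszul algebra may have a transcendental Poincar\'e series, but this leaves the ring's own Bass series undecided. The recent theorems of Kimura \cite{Ki} and Lyle \cite{Ly} settle the exponential growth of its coefficients and do not address rationality. To our knowledge, both parts of the next question have remained open.

\begin{qst}\label{q1}
If the Poincar\'e series of $R$ is rational, is then the Bass series of $R$ rational? Is that so at least when $R$ is Koszul?
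\end{qst}

\stars

\noindent
We answer both parts in the negative, and we determine how complicated the Bass series of a Koszul ring with $\m^3=0$ can be. A \emph{quadratic algebra} with $n\ge1$ generators and $r$ relations is the quotient of a free associative algebra $\k\langle a_1,\dots,a_n\rangle$ by the two-sided ideal generated by $r$ forms of degree $2$.

\begin{main}\label{main}
Let $\k$ be a field and $\Lambda$ a quadratic $\k$-algebra with $n$ generators and $r$ relations. There is a commutative standard graded $\k$-algebra $R=R_\Lambda$ with $\m^3=0$ that has the following properties.
\begin{enumerate}
\item It is defined by a Gr\"obner basis of quadrics; in particular it is Koszul. One has
\[
\Po^R_\k(t)=\frac{1}{1-(n^2+2n+r)t+(n^2+n)t^2}.
\]
\item Its Bass series is
\[
\I_R(t)=\frac{(1+t)(1-nt)^2(\Hi_\Lambda(t)-1)-nt+(2n^2+r)t^2-2nt^3+t^4}
{t^2\bigl(1-(n^2+2n+r)t+(n^2+n)t^2\bigr)}.
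\]
\end{enumerate}
Moreover, over every field one can choose $\Lambda$ such that $\I_R(t)$ is transcendental.
\end{main}

\noindent
The hypotheses on $R$ leave little room for strengthening. A ring with $\m^2=0$ has a rational Bass series, and so does every initial degeneration of $R_\Lambda$, by \cite{Le88}. The last assertion of the theorem comes from an explicit family.

\begin{exa}\label{exa}
For $q\in\k\setminus\{0\}$ let $\Lambda_q$ be the quadratic algebra with generators $a_1,a_2,b_1,b_2,z$ and the eight relations
\[
a_ib_j-b_ja_i\ \ (1\le i,j\le2),\quad z(a_1-qb_1),\quad z(a_2-b_2),\quad (a_1-b_1)z,\quad (a_2-b_2)z.
\]
The Koszul rings $R_{\Lambda_q}$ all have Poincar\'e series $1/(1-43t+30t^2)$. The Bass series of $R_{\Lambda_q}$ is transcendental if $q$ is a root of unity, and it is rational otherwise.
\end{exa}

The ring $R_\Lambda$ is a trivial extension $A\ltimes M$, where $A$ is a tensor product of two rings with $\m^2=0$. Several ingredients are known. Rings like $A$ are the Koszul algebras used by Roos \cite{Ro}. The encoding of associative algebras in resolutions over local rings, and the use of cyclic words, go back to Anick and Gulliksen \cite{AG} and to Roos \cite{Ro}. Dependence on the order of a parameter appears in work of Fr\"oberg, Gulliksen, and L\"ofwall \cite{FGL}. A trivial extension by a module with irrational Poincar\'e series is not Koszul. The new point is that the module encoding $\Lambda$ can be chosen so that its \emph{dual} $M$ has a linear resolution. The ring $A\ltimes M$ is then Koszul, and $\Lambda$ shows up only in its injective resolution.

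Our rings are artinian and fairly large, so we are left with:

\begin{qst}
What is the least embedding dimension of a Koszul ring with irrational Bass series? Can such a ring be a Cohen--Macaulay domain?
\end{qst}

\stars

\noindent
Section~\ref{sec:triv} has a formula for the Bass series of certain trivial extensions. Parts (1) and (2) of the Main Theorem are proved in Section~\ref{sec:m3}, and Example~(\ref{exa}) is verified in Section~\ref{sec:fam} with the aid of a count that is placed in the Appendix. In Section~\ref{sec:rat} we deduce that Poincar\'e series and Bass series are independent.

\section{Trivial extensions}\label{sec:triv}

\noindent
In this section $A$ is a commutative artinian $\k$-algebra, non-negatively graded with $A_0=\k$. Modules are graded and finitely generated.

\begin{ipg}
Let $X$ be a complex of $A$-modules that is zero in negative homological degrees. Set
\[
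\Po^A_X(s,t)=\sum_{i,j}\rank\Tor^A_i(\k,X)_j\,s^jt^i
\quad\text{and}\quad \Po^A_X(t)=\Po^A_X(1,t).
\]
For a module $N$ write $N^\vee=\Hom_\k(N,\k)$, with $(N^\vee)_j$ dual to $N_{-j}$. The space $\Ext^i_A(\k,N)$ is dual to $\Tor^A_i(\k,N^\vee)$. Hence the Bass series of $N$ satisfies
\begin{equation}\label{eq:dual}
\I^N_A(t):=\sum_{i\ge0}\rank\Ext^i_A(\k,N)\,t^i=\Po^A_{N^\vee}(t).
\end{equation}
\end{ipg}

\begin{ipg}\label{lin}
If $N_j=0$ holds for $j<d$, then one has $\Tor_i^A(\k,N)_j=0$ for $j<i+d$, as the entries in a minimal resolution have positive degree. The module $N$ has a \emph{$d$-linear resolution} if $\Tor^A_i(\k,N)_j=0$ holds for all $j\ne i+d$. Equivalently, $s^{-d}\Po^A_N(s,t)$ is a power series in the product $st$.

The algebra $A$ is \emph{Koszul} if $\k$ has a $0$-linear resolution, and then one has $\Po^A_\k(t)\Hi_A(-t)=1$. The quotient of a standard graded polynomial ring by an ideal with a Gr\"obner basis of quadrics is Koszul; see \cite{CDR}.
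\end{ipg}

Let $M$ be an $A$-module concentrated in positive degrees. The \emph{trivial extension} $R=A\ltimes M$ is the graded algebra $A\oplus M$ with $M^2=0$. We regard $A$-modules as $R$-modules through the projection $R\to A$. The next formula is due to Gulliksen \cite{Gu} and Herzog \cite{He}. We need to keep track of internal degrees, so we include a proof.

\begin{lem}\label{lem:gul}
For $R=A\ltimes M$ and a complex $X$ of $A$-modules as above, one has
\[
\Po^R_X(s,t)=\frac{\Po^A_X(s,t)}{1-t\Po^A_M(s,t)}.
\]
\end{lem}

\begin{proof}
Let $G$ be a minimal free resolution of $X$ over $A$, and set $X'=M\otimes_AG$. There is an exact sequence of $R$-complexes
\[
0\to X'\to R\otimes_AG\to G\to0,
\]
and the outer two are complexes of $A$-modules. The middle one is a minimal complex of free $R$-modules, so one has $\Tor^R(\k,R\otimes_AG)=\k\otimes_AG$. The composite
\[
\Tor^R(\k,R\otimes_AG)\to\Tor^R(\k,G)\to\operatorname{H}(\k\otimes_RG)=\k\otimes_AG
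\]
is the identity, so the first map is injective. The long exact sequence in Tor now gives
\[
\Po^R_X(s,t)=\Po^A_X(s,t)+t\Po^R_{X'}(s,t).
\]
The tensor product of $G$ with a minimal resolution of $M$ is a minimal resolution of $X'$ over $A$, whence $\Po^A_{X'}=\Po^A_M\Po^A_X$. The complex $X'$ is again zero in negative homological degrees, so the argument can be repeated. For every $l\ge1$ it shows that $\Po^R_X$ agrees with $\sum_{j<l}(t\Po^A_M)^j\Po^A_X$ modulo $t^l$.
\end{proof}

\begin{prp}\label{prp:bass}
Let $M=M_1\oplus M_2$ be an $A$-module with a $1$-linear resolution, and assume that $A^\vee$ has a $(-2)$-linear resolution. The Bass series of $R=A\ltimes M$ is
\[
\I_R(t)=\frac{\I_A(t)+\I_A^M(t)}{1-t\Po^A_M(t)}.
\]
\end{prp}

\begin{proof}
Consider the exact sequence of $R$-modules $0\to A^\vee\to R^\vee\to M^\vee\to0$ and its connecting maps
\[
\Tor^R_{i+1}(\k,M^\vee)\to\Tor^R_i(\k,A^\vee).
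\]
By assumption $t\Po^A_M(s,t)$ and $s^2\Po^A_{A^\vee}(s,t)$ are power series in $st$. By Lemma~(\ref{lem:gul}), so is $s^2\Po^R_{A^\vee}(s,t)$. Thus the target is concentrated in internal degree $i-2$. The module $M^\vee$ is zero in degrees below $-2$, so by (\ref{lin}) the source is zero in degrees below $i-1$.

The connecting maps therefore vanish, and one has $\Po^R_{R^\vee}=\Po^R_{A^\vee}+\Po^R_{M^\vee}$. Now apply Lemma~(\ref{lem:gul}) and \eqref{eq:dual}.
\end{proof}

\section{Rings with radical cube zero}\label{sec:m3}

\noindent
Here we prove parts (1) and (2) of the Main Theorem. Throughout the section we set $T=\k\langle a_1,\dots,a_n\rangle$ and $\Lambda=T/(\rho_1,\dots,\rho_r)$, where
\[
\rho_h=\sum_{i,j}c^h_{ij}\,a_ia_j\quad\text{with }c^h_{ij}\in\k .
\]

\begin{con}\label{con}
Set
\[
A=\k[x_1,\dots,x_n]/(x_1,\dots,x_n)^2\otimes_\k\k[y_1,\dots,y_n]/(y_1,\dots,y_n)^2.
\]
Let $M_1$ be a vector space with basis consisting of elements $u_{ij}$ for $1\le i,j\le n$ and $v_h$ for $1\le h\le r$. Let $M_2$ have basis $w_1,\dots,w_n$. Let the variables annihilate $M_2$ and act on $M_1$ by
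\begin{equation}\label{eq:act}
x_lu_{ij}=\delta_{li}w_j,\qquad y_lu_{ij}=\delta_{lj}w_i,\qquad
x_lv_h=\sum_jc^h_{lj}w_j,\qquad y_lv_h=0.
\end{equation}
Any product of two variables acts as zero, so $M=M_1\oplus M_2$ is an $A$-module. Set $R=R_\Lambda=A\ltimes M$. As one has $w_j=x_ju_{jj}$, the algebra $R$ is generated in degree $1$. Its Hilbert series is
\begin{equation}\label{eq:hil}
\Hi_R(t)=1+(n^2+2n+r)t+(n^2+n)t^2.
\end{equation}
\end{con}

The next result contains part (1) of the Main Theorem.

\begin{prp}\label{prp:kos}
The algebra $R$ is defined by a Gr\"obner basis of quadrics. The $A$-module $M$ has a $1$-linear resolution, and one has
\[
\frac1{1-t\Po^A_M(t)}=\frac{(1-nt)^2}{\Hi_R(-t)}.
\]
\end{prp}

\begin{proof}
Write $R=Q/\mathfrak a$, where $Q$ is the polynomial ring in variables $x_i,y_i,u_{ij},v_h$. Use a lexicographic order in which the groups of variables are ranked as follows:
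\[
\{v_h\}>\{u_{ij}\mid i\ne j\}>\{u_{jj}\}>\{y_i\}>\{x_i\}.
\]
We claim that every quadratic monomial, other than the $x_iy_j$ and the $x_ju_{jj}$, is the initial term of an element of $\mathfrak a$.

A product of two $x$'s, of two $y$'s, or of two of the variables $u_{ij},v_h$ belongs to $\mathfrak a$. So do $x_lu_{jj}$ and $y_lu_{jj}$ for $l\ne j$. The monomial $y_ju_{jj}$ is the initial term of $y_ju_{jj}-x_ju_{jj}\in\mathfrak a$. It remains to consider the product of an $x_l$ or a $y_l$ with a $v_h$ or with a $u_{ij}$ where $i\ne j$. By \eqref{eq:act} such a monomial is congruent modulo $\mathfrak a$ to a linear combination of $x_1u_{11},\dots,x_nu_{nn}$, and it is larger than all of these. This proves the claim.

Let $\mathfrak b$ be the ideal generated by the monomials in the claim. Each of the $n^2+n$ quadratic monomials outside $\mathfrak b$ has exactly one factor among the $x$'s. In a cubic monomial, two of the factors are $x$'s or two of them are not, so every cubic monomial is in $\mathfrak b$. Thus $Q/\mathfrak b$ has Hilbert series \eqref{eq:hil}. As $\mathfrak b$ is contained in the initial ideal of $\mathfrak a$, the two are equal.

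It follows that $R$ is Koszul, and so is the quadratic monomial algebra $A$. By Lemma~(\ref{lem:gul}) one has
\[
t\Po^A_M(s,t)=1-\Po^A_\k(s,t)/\Po^R_\k(s,t),
\]
and the right-hand side is a power series in $st$. Hence $M$ has a $1$-linear resolution. The asserted equality follows by setting $s=1$, as $\Hi_A(t)=(1+nt)^2$.
\end{proof}

\begin{ipg}\label{pri}
The quadratic dual of $A$ is
\[
U=\k\langle\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n\rangle/(\xi_i\eta_j+\eta_j\xi_i\mid 1\le i,j\le n).
\]
The products of a word in the $\xi$'s with a word in the $\eta$'s form a basis of $U$, so its Hilbert series is $(1-nt)^{-2}$.

As $A$ is Koszul, the Priddy complex, with terms $A\otimes_\k U_i^\vee$, is a free resolution of $\k$; see \cite{Pr} or \cite[ch.~2]{PP}. Therefore $\Ext_A(\k,M)$ is the cohomology of the complex with $U_i\otimes_\k M$ in cohomological degree $i$ and differential
\[
f\otimes g\mapsto\sum_l(f\xi_l\otimes x_lg+f\eta_l\otimes y_lg).
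\]
This differential vanishes on $U\otimes_\k M_2$. It restricts to a homomorphism of left $U$-modules $\psi\colon U\otimes_\k M_1\to U\otimes_\k M_2$, given by
\[
\psi(1\otimes u_{ij})=\xi_i\otimes w_j+\eta_j\otimes w_i
\quad\text{and}\quad
\psi(1\otimes v_h)=\sum_{i,j}c^h_{ij}\,\xi_i\otimes w_j.
\]
Let $K(t)$ and $C(t)$ be the Hilbert series of $\Ker\psi$ and $\Coker\psi$, both graded by the degree in $U$. Then one has
\begin{equation}\label{eq:KC}
\I^M_A(t)=K(t)+C(t).
\end{equation}
The map $\psi$ raises the degree in $U$ by one, so a count of ranks gives
\begin{equation}\label{eq:K}
tK(t)=C(t)+\frac{(n^2+r)t-n}{(1-nt)^2}.
\end{equation}
\end{ipg}

\begin{lem}\label{lem:cok}
For every $i\ge0$ there is an isomorphism $(\Coker\psi)_i\cong\Lambda_{i+1}$. That is, one has $tC(t)=\Hi_\Lambda(t)-1$.
\end{lem}

\begin{proof}
For a homogeneous element $g$ of $T_{\ge1}$ set
\[
\xi_i\cdot g=a_ig\quad\text{and}\quad\eta_j\cdot g=(-1)^{\deg g}ga_j.
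\]
These operators satisfy $\xi_i\eta_j=-\eta_j\xi_i$, so $T_{\ge1}$ is a left $U$-module. Let $\pi\colon U\otimes_\k M_2\to T_{\ge1}$ be the $U$-linear map with $\pi(1\otimes w_j)=a_j$. It sends $\psi(1\otimes u_{ij})$ to $a_ia_j-a_ia_j=0$. Thus it induces a map on the quotient $N$ of $U\otimes_\k M_2$ by the submodule that these elements generate.

In $N$ one has $f\eta_j\otimes w_i=-f\xi_i\otimes w_j$ for every $f\in U$. By induction on the number of $\eta$'s, it follows that $N$ is spanned by the elements $f\otimes w_j$ where $f$ is a word in the $\xi$'s. The map $\pi$ sends these bijectively onto the words of positive length in $T$. Hence it induces an isomorphism $N\to T_{\ge1}$, which raises degrees by one.

Finally, $\pi$ sends $\psi(1\otimes v_h)$ to $\rho_h$. The $U$-submodule of $T_{\ge1}$ generated by $\rho_1,\dots,\rho_r$ is the two-sided ideal they generate. Thus one has $\Coker\psi\cong\Lambda_{\ge1}$.
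\end{proof}

We can now prove part (2) of the Main Theorem.

\begin{thm}\label{thm:bass}
For $R=R_\Lambda$ there is an equality
\[
t^2\Hi_R(-t)\I_R(t)=(1+t)(1-nt)^2(\Hi_\Lambda(t)-1)-nt+(2n^2+r)t^2-2nt^3+t^4.
\]
\end{thm}

\begin{proof}
Set $B=\k[x_1,\dots,x_n]/(x_1,\dots,x_n)^2$. The module $B^\vee$ is generated by $n$ elements of degree $-1$, and its first syzygy is $\k^{n^2-1}$ in degree $0$. Hence it has a $(-1)$-linear resolution, and its Poincar\'e series is
\[
n+\frac{(n^2-1)t}{1-nt}=\frac{n-t}{1-nt}.
\]
As $A$ is isomorphic to $B\otimes_\k B$, the module $A^\vee$ has a $(-2)$-linear resolution, and one has $(1-nt)^2\I_A(t)=(n-t)^2$.

In view of Proposition~(\ref{prp:kos}), we can apply Proposition~(\ref{prp:bass}) to get
\begin{equation}\label{eq:mid}
\Hi_R(-t)\I_R(t)=(n-t)^2+(1-nt)^2\I^M_A(t).
\end{equation}
From \eqref{eq:KC}, \eqref{eq:K}, and Lemma~(\ref{lem:cok}) one obtains
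\[
t^2(1-nt)^2\I^M_A(t)=(1+t)(1-nt)^2(\Hi_\Lambda(t)-1)+(n^2+r)t^2-nt.
\]
Multiply \eqref{eq:mid} by $t^2$ and substitute this expression.
\end{proof}

\begin{rmk}
If one eliminates $C(t)$ instead of $K(t)$, then \eqref{eq:mid} becomes
\[
\I_R(t)=\frac{t^2\Hi_R(-t^{-1})}{\Hi_R(-t)}+\frac{(1+t)(1-nt)^2K(t)}{\Hi_R(-t)}.
\]
The first summand is what the Bass series would be if $R^\vee$ had a linear resolution. All the information about $\Lambda$, beyond $n$ and $r$, is in the second one.
\end{rmk}

\section{A family of Koszul rings}\label{sec:fam}

\noindent
In this section we verify Example~(\ref{exa}). The case $q=1$ completes the proof of the Main Theorem.

\begin{ipg}\label{N}
Set $F=\k\langle a_1,a_2\rangle$. For $q\in\k\setminus\{0\}$ let $N_q(t)$ be the Hilbert series of the quotient of $F$ by the vector space spanned by the elements
\[
a_1g-q\,ga_1\quad\text{and}\quad a_2g-ga_2\qquad\text{for }g\in F.
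\]
\end{ipg}

\begin{lem}\label{lem:Lq}
The algebra $\Lambda_q$ from {\rm(\ref{exa})} has Hilbert series
\[
\Hi_{\Lambda_q}(t)=\frac1{(1-2t)^2}\left(1+\frac{t}{1-tN_q(t)}\right).
\]
\end{lem}

\begin{proof}
Set $B=\k\langle a_1,a_2\rangle\otimes_\k\k\langle b_1,b_2\rangle$, and consider the one-sided ideals
\[
L=B(a_1-b_1)+B(a_2-b_2)\quad\text{and}\quad J=(a_1-qb_1)B+(a_2-b_2)B.
\]
The algebra $\Lambda_q$ is the quotient of the free product $B*\k[z]=\bigoplus_{j\ge0}B(zB)^j$ by the ideal generated by $Lz$ and $zJ$. It is graded by the number of $z$'s. The component of degree $0$ is $B$, and for $j\ge1$ the component of degree $j$ is
\[
(B/L)\otimes_\k\bigl(B/(L+J)\bigr)^{\otimes(j-1)}\otimes_\k(B/J),
\]
with internal degree shifted by $j$.

Let $B$ act on $F$ by $a_i\cdot g=a_ig$ and $b_i\cdot g=ga_i$. The map $B\to F$ given by acting on $1$ annihilates $L$. For a word $g$ in the $a$'s one has $b_ig=gb_i\equiv ga_i$ modulo $L$, so such words span $B/L$. Hence the induced map $B/L\to F$ is an isomorphism. It takes the image of $J$ onto the subspace in (\ref{N}). Thus $B/L$ and $B/(L+J)$ have Hilbert series $1/(1-2t)$ and $N_q(t)$.

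The anti-automorphism of $B$ that sends $b_1$ to $qb_1$ and fixes the other generators maps $L$ onto $J$. So also $B/J$ has Hilbert series $1/(1-2t)$. Summation over $j$ gives the formula.
\end{proof}

\begin{thm}\label{thm:fam}
For every $q\in\k\setminus\{0\}$ the ring $R=R_{\Lambda_q}$ is Koszul with Hilbert series $1+43t+30t^2$. If $q$ is not a root of unity, then $\I_R(t)$ is rational. If $q$ is a root of unity, then $\I_R(t)$ is transcendental over $\mathbb C(t)$, and roots of unity of different orders give different Bass series.
\end{thm}

\begin{proof}
One has $n=5$ and $r=8$, so the first assertion follows from \eqref{eq:hil} and Proposition~(\ref{prp:kos}). By Theorem~(\ref{thm:bass}) and Lemma~(\ref{lem:Lq}), the series $\I_R(t)$ is obtained from $N_q(t)$ by an invertible fractional linear transformation with coefficients in $\mathbb Z[t]$, and this transformation does not depend on $q$. The remaining assertions are therefore consequences of Lemma~(\ref{lem:app}).
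\end{proof}

\begin{rmk}
Herzog and Iyengar \cite{HI} prove that a module of finite linearity defect has a rational Poincar\'e series. By \eqref{eq:dual}, the canonical module of the Koszul ring $R_{\Lambda_1}$ thus has infinite linearity defect.
\end{rmk}

\section{Rational relations}\label{sec:rat}

\noindent
Following \cite{AG}, we say that power series $V$ and $W$ are \emph{rationally related}, and write $V\sim W$, if one has
\[
V=\frac{p_1W+p_2}{p_3W+p_4}\qquad\text{with }p_i\in\mathbb Z[t]\text{ and }p_1p_4\ne p_2p_3.
\]
This is an equivalence relation, and it preserves rationality and transcendence. The Main Theorem gives $\I_{R_\Lambda}(t)\sim\Hi_\Lambda(t)$.

\begin{ipg}\label{gor}
Let $R$ be a graded Koszul algebra with $\m^3=0$. The trivial extension $G=R\ltimes R^\vee(-3)$ is Gorenstein. Lemma~(\ref{lem:gul}) and \eqref{eq:dual} give
\[
\Po^G_\k(t)=\frac{\Po^R_\k(t)}{1-t\I_R(t)}.
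\]
As $\Po^R_\k(t)$ is rational, one has $\Po^G_\k(t)\sim\I_R(t)$.
\end{ipg}

\begin{thm}\label{thm:ind}
For any two quadratic $\k$-algebras $\Gamma$ and $\Lambda$ there is an artinian local $\k$-algebra $S$ with residue field $\k$ such that
\[
\Po^S_\k(t)\sim\Hi_\Gamma(t)\quad\text{and}\quad\I_S(t)\sim\Hi_\Lambda(t).
\]
\end{thm}

\begin{proof}
Let $G$ be the Gorenstein ring that (\ref{gor}) associates to $R_\Gamma$, and set $S=G\otimes_\k R_\Lambda$. Poincar\'e series and Bass series are multiplicative on tensor products over $\k$. As $\Po^{R_\Lambda}_\k(t)$ is rational and $\I_G(t)=1$, one gets
\[
\Po^S_\k(t)\sim\Po^G_\k(t)\sim\I_{R_\Gamma}(t)\sim\Hi_\Gamma(t)
\quad\text{and}\quad
\I_S(t)=\I_{R_\Lambda}(t)\sim\Hi_\Lambda(t).\qedhere
\]
\end{proof}

Let $\k$ be a prime field. Anick and Gulliksen \cite{AG} prove that the Poincar\'e series of every artinian local $\k$-algebra with residue field $\k$ is rationally related to the Hilbert series of a quadratic $\k$-algebra. Their theorem yields the description announced in the Introduction.

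\begin{cor}
Let $\k$ be a prime field. Up to rational relation, the Bass series of graded Koszul $\k$-algebras with $\m^3=0$ are exactly the Poincar\'e series of artinian local $\k$-algebras with residue field $\k$. Moreover, any two such series occur, up to rational relation, as the Poincar\'e series and the Bass series of one ring.
\end{cor}

\begin{proof}
Every such Bass series is related to a Poincar\'e series by (\ref{gor}). The converse follows from \cite{AG} and the Main Theorem. The last assertion follows from \cite{AG} and Theorem~(\ref{thm:ind}).
\end{proof}

\appendix
\section*{Appendix. Cyclic words}
\setcounter{section}{1}\setcounter{thm}{0}

\noindent
Here we determine the nature of the series $N_q(t)$ from (\ref{N}).

\begin{lem}\label{lem:app}
If $q$ is not a root of unity, then one has $N_q(t)=1/(1-t)$. If $q$ is a root of unity of order $m$, then the series
\[
N_q(t)+\frac1m\log(1-2t)
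\]
has radius of convergence greater than $\frac12$. In that case $N_q(t)$ determines $m$ and is transcendental over $\mathbb C(t)$.
\end{lem}

\begin{proof}
Write $N_q(t)=\sum_{i\ge0}\nu_it^i$; one has $\nu_0=1$. Fix $i\ge1$, and let $\sigma$ be the permutation of the words of length $i$ in $a_1,a_2$ that moves the first letter to the end. In degree $i$ the subspace in (\ref{N}) is spanned by the elements $g-q\,\sigma(g)$ for words $g$ that begin with $a_1$, and $g-\sigma(g)$ for words $g$ that begin with $a_2$.

The quotient is thus a direct sum over the orbits of $\sigma$. Suppose that the orbit of $g$ has $p$ elements, and let $j$ be the number of $a_1$'s among the first $p$ letters of $g$. Going once around the orbit shows that its summand is $\k/(1-q^j)\k$. Hence $\nu_i$ is the number of orbits with $q^j=1$. If $q$ is not a root of unity, then only the orbit of $a_2^i$ counts, and one has $\nu_i=1$.

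Now let $q$ have order $m$. A word whose orbit has fewer than $i$ elements is a power of a word of length at most $i/2$, so there are at most $2^{i/2+1}$ such words. All other orbits have $i$ elements, and they count exactly when $m$ divides the total number of $a_1$'s. The number of words of length $i$ with this divisibility property is
\[
\sum_{m\mid j}\binom ij=\frac1m\sum_{\zeta}(1+\zeta)^i,
\]
where $\zeta$ runs through the complex $m^{\mathrm{th}}$ roots of unity. For $\zeta\ne1$ one has $|1+\zeta|<2$. Thus there is a real number $\theta<2$ with
\[
\nu_i=\frac{2^i}{mi}+O(\theta^i),
\]
which proves the claim about convergence.

As $t$ increases to $\frac12$, the function $N_q(t)$ is therefore asymptotic to $-\frac1m\log(1-2t)$, and this determines $m$. A non-zero algebraic function has a Puiseux expansion at $\frac12$, so it is asymptotic to $c(1-2t)^\alpha$ for some $c\ne0$ and some rational number $\alpha$. Hence $N_q(t)$ is not algebraic.
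\end{proof}

\end{document}
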